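# Cutoff and limit profile for the Glauber–Misanthrope process in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove cutoff with a bounded window for the Glauber–Misanthrope process with fast stirring. The result holds in every dimension and in the whole high-temperature regime, without attractiveness. At the diffusive stirring speed we also identify the limit profile. In particular, this settles Tran's open problem on cutoff for the Glauber–Exclusion process in dimensions $d\ge3$. For attractive rates, under a condition weaker than both conditions of Rameh, we prove cutoff at every stirring speed.

## 1. Model and results

Fix integers $d,\kappa\ge1$. Let $\Lambda=(\mathbb Z/N\mathbb Z)^d$ and $n=\kappa N^d$. Configurations are $\eta\in\{0,\dots,\kappa\}^\Lambda$, and $\psi_x\eta=\eta_{x+\cdot}$. Fix local functions $c_+,c_->0$ and $b_z\ge0$ (one for each unit vector $z$), all independent of $N$. Given a stirring speed $\beta=\beta_N\ge0$:

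- a particle is created at $x$ at rate $(\kappa-\eta_x)c_+(\psi_x\eta)$;
- a particle is removed from $x$ at rate $\eta_xc_-(\psi_x\eta)$;
- a particle jumps from $x$ to $x+z$ at rate $\eta_x(\kappa-\eta_{x+z})(\beta+b_z(\psi_x\eta))$.

In general the chain is not reversible and its invariant law is not explicit. Let $d_N(t)$ be the worst-case total variation distance to equilibrium, and $t_{\rm mix}(\varepsilon)=\inf\{t:d_N(t)\le\varepsilon\}$.

Write $E_\rho$ for expectation under i.i.d. Binomial$(\kappa,\rho)$ occupations, and set
$$R(\rho)=\kappa^{-1}E_\rho[(\kappa-\eta_0)c_+-\eta_0c_-].$$
Let $nm_t$ be the expected number of particles at time $t$ from the full configuration, minus the same quantity from the empty one. Put
$$T_{\rm eq}=\inf\{t:m_t\le n^{-1/2}\}.$$
We use three conditions.

* **(H) High temperature.** $R$ has a unique zero $\rho_*$ in $[0,1]$, and $\gamma:=-R'(\rho_*)>0$.
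* **(A) Attractiveness.** $c_+$ is nondecreasing and $c_-$ is nonincreasing. Each $b_z$ depends only on $(\eta_0,\eta_z)$, and is nondecreasing in $\eta_0$ and nonincreasing in $\eta_z$.
* **(D) Dissipativity.** Adding a particle always strictly decreases $\sum_x[(\kappa-\eta_x)c_+(\psi_x\eta)-\eta_xc_-(\psi_x\eta)]$.

### Previous results

Rameh [R] treats $d=1$ under (A), with symmetric jumps. Let $m$ be the range of $c_\pm$, $\bar b=\max b_z$ and $\upsilon_-=\min c_++\min c_-$. Let $\upsilon_+$ be the total rate of configuration-dependent Glauber updates in [R]; it bounds the oscillations of $c_\pm$. Under
$$\beta=N^2,\qquad 2(2\kappa-1)\kappa\bar b+(\kappa(2m+1)-1)\upsilon_+<\upsilon_-,\tag{L1}$$
[R] proves $t_{\rm mix}(\varepsilon)\sim T_{\rm eq}\sim\log N/(2\gamma)$. For general $\beta_N$, under a second smallness condition (L2), it proves only the lower bound and suggests that cutoff persists.

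Tran [T], improving on [TT], treats $\kappa=1$, $b=0$, $\beta=N^2$ under (A) and (H). For $d\le2$ he proves
$$t_{\rm mix}(\varepsilon)=\frac{\log n}{2\gamma}+O(\log\log N).$$
For $d\ge3$ his lower and upper bounds are asymptotic to $\frac{\log n}{d\gamma}$ and $\frac{\log n}{\gamma}$, and he states cutoff as an open problem. To my knowledge these are the best previous results for these models. Condition (H) cannot simply be dropped, since bistable reactions can mix exponentially slowly [Ts].

### New results

We say that *the window is bounded* if, with $C$ independent of $N$ and $\beta$,
$$t_{\rm mix}(\varepsilon)-t_{\rm mix}(1-\varepsilon)\le C\log(1/\varepsilon)\qquad(0<\varepsilon\le\tfrac12).$$

**Theorem 1.** Assume (H) and let $M=\min(\beta,N)$. There are constants $M_0,C$ such that, for $M\ge M_0$, the window is bounded and
$$\Big|t_{\rm mix}(\tfrac12)-\frac{\log n}{2\gamma}\Big|\le C\,\frac{\log n}{\log M}.$$
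In particular, $t_{\rm mix}(\varepsilon)=\frac{\log n}{2\gamma}+O(1)$ whenever $\beta_N\ge N^\delta$ for some fixed $\delta>0$.

Let $\rho_+$ and $\rho_-$ solve $\rho'=R(\rho)$ from $1$ and $0$ respectively. Under (H), the following constants lie in $(0,\infty)$:
$$\alpha=\max_\pm\lim_{t\to\infty}e^{\gamma t}|\rho_\pm(t)-\rho_*|,\qquad 
\sigma^2=\frac{E_{\rho_*}[(\kappa-\eta_0)c_++\eta_0c_-]}{2\gamma\kappa}.$$

**Theorem 2.** Assume (H) and $\beta_N\ge N^2$. For every $s\in\mathbb R$,
$$\lim_{N\to\infty}d_N\Big(\frac{\log n}{2\gamma}+s\Big)=\operatorname{erf}\Big(\frac{\alpha e^{-\gamma s}}{\sqrt8\,\sigma}\Big).$$

**Theorem 3.** Assume (A), $0\le\beta\le\beta_1$, and $m_t\le Ke^{-at}$ for all $t$, where $\beta_1,K,a>0$ are fixed. For large $N$ the window is bounded, $T_{\rm eq}\asymp\log N$, and
$$T_{\rm eq}-C\le t_{\rm mix}(\tfrac12)\le T_{\rm eq}+C\log\log N.$$
Here the constants may depend on $\beta_1,K,a$.

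**Corollary 4.** Assume (A) and (D). For every sequence $\beta_N\ge0$, the window is bounded and $t_{\rm mix}(\varepsilon)\sim T_{\rm eq}\asymp\log N$ for all $\varepsilon\in(0,1)$.

Both (L1) and (L2) imply $(\kappa(2m+1)-1)\upsilon_+<\upsilon_-$. This implies (D), which implies (H); see the end of Section 7. None of our results restricts the size of $b$ or the dimension. Theorems 1 and 2 do not assume attractiveness.

The main step is to show that, under fast stirring, the gradient of $P_tf$ approximately satisfies a scalar Feynman–Kac formula. This gives a gradient bound of Bakry–Émery type [BE] with the sharp rate $\gamma$. Pedrotti and Salez [PS] proposed using such bounds, with a constant prefactor, to prove cutoff, and we use their window theorem. Theorem 3 uses the update supports of Lubetzky and Sly [LS1]. For the Ising model without stirring, [LS2] locates the cutoff more precisely than Theorem 3 does.

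## 2. Preliminaries

Constants $c,C>0$ depend only on $d,\kappa,c_\pm,b$ and may change from line to line. We always take $N$ large.

As in [Te, R], we lift the chain to $\Omega=\{0,1\}^V$, where $V=\Lambda\times\mathbb Z/\kappa\mathbb Z$. Vertices $(x,i)$ and $(y,j)$ are adjacent if $x\sim y$. The graph Laplacian is $\Delta$. Let $\eta$ denote the column sums of $\xi\in\Omega$. For $u=(x,i)$, $v=(x+z,j)$ and $e=\{u,v\}$, put
$$c_u=(1-\xi_u)c_+(\psi_x\eta)+\xi_uc_-(\psi_x\eta),$$
$$b_e=\xi_u(1-\xi_v)b_z(\psi_x\eta)+\xi_v(1-\xi_u)b_{-z}(\psi_{x+z}\eta).$$
Let $\xi^u$ be $\xi$ flipped at $u$, and $\xi^e$ be $\xi$ swapped along $e$. Write $\nabla_uf=f(\xi^u)-f(\xi)$ and $\nabla_ef=f(\xi^e)-f(\xi)$. The lifted chain $X_t$ has generator
$$L=\sum_uc_u\nabla_u+\sum_e(\beta+b_e)\nabla_e,$$
semigroup $P_t$ and invariant law $\pi$. Its column sums form the original chain. The rates have a fixed range $r\ge1$ and are invariant under translations of the group $V$.

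Let $\partial_uf=(1-2\xi_u)\nabla_uf$, which does not depend on $\xi_u$. A *field* is a function $\phi$ on $V\times\Omega$, for example $\partial f$. We write $|\phi|^2(\xi)=\sum_u\phi(u,\xi)^2$. Set $\Gamma(f,g)=L(fg)-fLg-gLf$ and $\Gamma f=\Gamma(f,f)\ge c|\partial f|^2$. Then
$$\operatorname{Var}_tf:=P_tf^2-(P_tf)^2=\int_0^tP_{t-s}\Gamma(P_sf)\,ds.$$

Define
$$\mathcal N=\sum_u\xi_u,\qquad q_v=(1-2\xi_v)c_v,\qquad W(u,\cdot)=\partial_uL\mathcal N=\sum_v\partial_uq_v.$$
Under i.i.d. Bernoulli$(\rho)$ spins, $E_\rho L\mathcal N=nR(\rho)$. Differentiating gives $E_\rho W(u,\cdot)=R'(\rho)$.

If $\nu^\theta$ is the product measure with means $(1-\theta)\xi'+\theta\xi$, then
$$\frac{d}{d\theta}\nu^\theta(f)=\sum_u(\xi_u-\xi'_u)\nu^\theta(\partial_uf),\qquad
\Big|\frac{d}{d\theta}\nu^\theta(f)\Big|\le\sqrt{n\,\nu^\theta(|\partial f|^2)}.\tag{1}$$

**Lemma 5.** Suppose that
$$\operatorname{Var}_tf\le CP_t|\partial f|^2\quad\text{for all }t\ge0\tag{P}$$
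and all functions $f$ of $\eta$. Then the window is bounded, and $d_N(t)\ge1-C/(nm_t^2)$.

*Proof.* Theorem 1 of [PS], in our normalization, says the following. If a finite irreducible chain with a given initial law satisfies $\operatorname{Var}f(X_t)\le K\,E\Gamma f(X_t)$ for all $f,t$, then its mixing window is at most $3K\log(1/\varepsilon)$. Apply this to each initial state of the original chain.

By (P), $\mathcal N$ has variance at most $Cn$ under every $P_t(\xi,\cdot)$, hence also under $\pi$. From one of the two extreme states, its mean differs from $\pi(\mathcal N)$ by at least $n|m_t|/2$. Chebyshev's inequality gives the second claim. ∎

## 3. Gradient estimates uniform in the stirring speed

In Sections 3–6 we assume (H) and take $M=\min(\beta,N)$ large.

For $A\subset V$ let $\partial_A=\prod_{u\in A}\partial_u$ and $\nabla_A=\prod_{u\in A}\nabla_u$, so that $|\partial_Af|=|\nabla_Af|$. Let $\xi^A$ be $\xi$ flipped on $A$. The finite-difference Taylor and Leibniz formulas are
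$$F(\xi^A)=\sum_{B\subset A}\nabla_BF(\xi),\qquad \nabla_A(FG)=\sum_{B\cup B'=A}\nabla_BF\,\nabla_{B'}G.\tag{2}$$
For a function $g$ put
$$G_k=\sum_{|A|=k}(\partial_Ag)^2,\qquad S_k=\sum_e\sum_{|A|=k}(\partial_A\nabla_eg)^2,\qquad D_k=G_{k+1}+\beta S_k.$$
If $u\in e$, then $\nabla_eg$ vanishes at one of $\xi,\xi^u$. Hence $|\nabla_eg|\le|\partial_u\nabla_eg|$ and $S_0\le S_1$.

Let $eA$ be the image of $A$ under the transposition $e$. Define the tagged generator
$$\hat L\phi(A,\xi)=\sum_vc_v(\xi)[\phi(A,\xi^v)-\phi(A,\xi)]+\sum_e(\beta+b_e(\xi))[\phi(eA,\xi^e)-\phi(A,\xi)],$$
with carré du champ $\hat\Gamma$. Since $A\mapsto eA$ is a bijection,
$$\sum_{|A|=k}\hat L\phi(A,\cdot)=L\sum_{|A|=k}\phi(A,\cdot).\tag{3}$$

**Lemma 6.** For all $f$ and $t$, pointwise on $\Omega$,
$$|\partial P_tf|^2+\int_0^t\sum_{k=1}^5(s\wedge1)^{k-1}P_{t-s}D_k(P_sf)\,ds\le Ce^{Ct}P_t|\partial f|^2.\tag{4}$$
Consequently,
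$$\operatorname{Var}_tf\le Ce^{Ct}P_t|\partial f|^2,\qquad |\partial P_tf|^2\le Ce^{Ct}t^{-1}\operatorname{Var}_tf.\tag{5}$$

*Proof.* Let $g=P_sf$ and $\phi(A,\cdot)=\partial_Ag$. The increments of $\phi$ in the definition of $\hat L$ are $\pm\partial_v\partial_Ag$ and $\partial_A\nabla_eg$. Thus $\sum_{|A|=k}\hat\Gamma\phi\ge cD_k$.

Apply (2) to $Lg=\sum_vq_v\partial_vg+\sum_e(\beta+b_e)\nabla_eg$. The remainder $\mathcal R_A=\partial_ALg-\hat L\phi(A,\cdot)$ is a signed sum of terms
$$\partial_Bq_v\,\partial_{B'}\partial_vg\quad\text{and}\quad\partial_Bb_e\,\partial_{B'}\nabla_eg,\qquad B\ne\emptyset,\quad B\cup B'=A.$$
In particular $\beta$ does not appear. A nonzero term requires $B$ to lie within distance $r$ of $v$ or $e$. So each $A$ has boundedly many terms, and each pair $(B',v)$ or $(B',e)$ occurs for boundedly many $A$. Therefore
$$\sum_{|A|=k}\mathcal R_A^2\le C(G_1+D_1+\dots+D_k).$$
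By (3), Young's inequality, and $G_k\le D_{k-1}$ for $k\ge2$,
$$\Big(\frac d{ds}-L\Big)G_k=\sum_{|A|=k}(2\phi\mathcal R_A-\hat\Gamma\phi)\le-cD_k+C\Big(G_1+\sum_{1\le j<k}D_j\Big).$$
For a small constant $\delta$, the function $\Psi_s=\sum_{k=1}^5(\delta(s\wedge1))^{k-1}G_k$ therefore satisfies
$$\Big(\frac d{ds}-L\Big)\Psi_s\le C\Psi_s-c\sum_{k=1}^5(s\wedge1)^{k-1}D_k.$$
Integrating the derivative of $e^{-Cs}P_{t-s}\Psi_s$ gives (4). Then (5) follows from the integral formula for $\operatorname{Var}_t$ and $cG_1\le\Gamma g\le C(G_1+D_1)$. ∎

The next lemma is deterministic. It replaces the recurrence argument that restricts [T] to $d\le2$.

**Lemma 7.** For every $g$, pointwise,
$$\sum_{\operatorname{dist}(u,v)\le r}\big[(\partial_u\partial_vg)^2+(\partial_ug-\partial_vg)^2\big]\le C\min\Big\{D_1,\ M^{-1/3}\sum_{k=1}^5D_k\Big\}.$$

*Proof.* For an edge $e=\{u,v\}$ we have $\partial_u\nabla_eg(\xi)=\partial_vg(\xi^e)-\partial_ug(\xi)$. Also $\partial_vg(\xi^e)$ equals $\partial_vg(\xi)$ or $\partial_vg(\xi^u)$. Hence
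$$|\partial_ug-\partial_vg|\le|\partial_u\nabla_eg|+|\partial_u\partial_vg|.$$
Chaining along short paths bounds the left side of the lemma by $C(S_1+\mathcal H)$, where $\mathcal H=\sum_{\operatorname{dist}(u,v)\le r}(\partial_u\partial_vg)^2\le2G_2$. As $S_1\le D_1/\beta$, only the second bound for $\mathcal H$ remains.

Let $v_0,\dots,v_\ell$ be a path of distinct vertices. We claim that, for every $F$ and $\xi$,
$$|\partial_{v_0}F(\xi)|\le\sqrt{2/\ell}\max_{\zeta\in\{\xi,\xi^{v_0}\}}|\partial F|(\zeta)+\ell\max_{e,\zeta'}|\nabla_eF(\zeta')|.\tag{6}$$
Here $e$ runs over the edges of the path, and $\zeta'$ differs from $\xi$ at no more than four vertices.

Choose a value $a\in\{0,1\}$ that $\xi$ takes on at least half of $v_1,\dots,v_\ell$. Choose $\zeta\in\{\xi,\xi^{v_0}\}$ with $\zeta_{v_0}=a$. Some $j\ge1$ satisfies $\zeta_{v_j}=a$ and $|\partial_{v_j}F(\zeta)|\le\sqrt{2/\ell}\,|\partial F|(\zeta)$. Then
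$$|\partial_{v_0}F(\xi)|\le|\partial_{v_j}F(\zeta)|+|F(\zeta^{v_0})-F(\zeta^{v_j})|.$$
Let $i<i'$ be consecutive indices at which $\zeta$ equals $a$. On the segment $[i,i']$, the configuration $\zeta^{v_i}$ contains exactly one $a$, at $i'$. Moving it to $i$ by $i'-i$ swaps produces $\zeta^{v_{i'}}$. Every intermediate configuration differs from $\zeta$ at no more than three vertices. Concatenating these moves joins $\zeta^{v_0}$ to $\zeta^{v_j}$ and proves (6).

For $0<\operatorname{dist}(u,v)\le r$, apply (6) to $F=\partial_ug$ and a straight path from $v$ that avoids $u$, with $\ell=\lfloor M^{1/3}\rfloor$. Along this path $\nabla_e\partial_u=\partial_u\nabla_e$. Expanding around $\xi$ by (2) gives
$$(\partial_u\partial_vg)^2\le\frac C\ell\sum_w\big[(\partial_w\partial_ug)^2+(\partial_w\partial_v\partial_ug)^2\big]+C\ell^2\sum_e\sum_{A\ni u,\,|A|\le5}(\partial_A\nabla_eg)^2.$$
Summing over $u,v$ yields $\mathcal H\le C(\ell^{-1}+\ell^2/\beta)\sum_{k=1}^5D_k$. ∎

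Let $Z_t=(U_t,X_t)$ be the process generated by $\hat L$ with a single tag. Denote its semigroup by $\hat P_t$ and its expectation by $\hat E$. Define
$$w_t=\exp\int_0^t(W(Z_s)+\gamma)\,ds,\qquad Q_t\phi(z)=\hat E_z[w_t\phi(Z_t)].$$
By Cauchy–Schwarz and (3),
$$|Q_t\phi|^2\le\big(\max_z\hat E_zw_t^2\big)\,P_t|\phi|^2.\tag{7}$$

**Proposition 8.** For all $f$ and $t$,
$$|e^{\gamma t}\partial P_tf-Q_t\partial f|^2\le Ce^{Ct}M^{-1/15}P_t|\partial f|^2.$$

*Proof.* Let $g=P_sf$ and $h_u=\partial_ug$. The product rule $\partial_u(FG)(\xi)=F(\xi)\partial_uG+(\partial_uF)G(\xi^u)$ gives $\frac d{ds}h=(\hat L+W)h+\mathcal E_s$, where
$$\mathcal E_s(u,\xi)=\sum_v(\partial_uq_v)\big(h_v(\xi^u)-h_u(\xi)\big)+\sum_e(\partial_ub_e)\nabla_eg(\xi^u).$$
The second sum has squared norm at most $C(S_0+S_1)$. In the first sum, $|h_v(\xi^u)-h_u|\le|\partial_u\partial_vg|+|h_v-h_u|$. So $|\mathcal E_s|^2$ obeys the bound of Lemma 7.

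By Duhamel's formula and (7),
$$|e^{\gamma t}\partial P_tf-Q_t\partial f|\le e^{Ct}\int_0^t(P_{t-s}|\mathcal E_s|^2)^{1/2}ds.$$
Use the first bound of Lemma 7 for $s\le\delta$ and the second for $s>\delta$. By Cauchy–Schwarz and (4), the integral is at most
$$Ce^{Ct}(\sqrt\delta+M^{-1/6}\delta^{-2})(P_t|\partial f|^2)^{1/2}.$$
Take $\delta=M^{-1/15}$. ∎

## 4. A law of large numbers along the tag

Put $\tau=\sqrt M/\beta\le M^{-1/2}$, $p_s=e^{s\Delta}$, $p=p_{\sqrt M}$ and $\bar\xi_v=\sum_wp(v,w)\xi_w$.

**Lemma 9.** Let $F_v$ be the translates of a fixed local function $F$. Uniformly in $u,v,\xi$,
$$|P_\tau F_v(\xi)-E_{\bar\xi_v}F|\le C_FM^{-1/5},$$
$$\Big|\hat P_\tau W(u,\xi)-\sum_vp(u,v)R'(\bar\xi_v)\Big|\le CM^{-1/5}.$$

*Proof.* We use two standard random walk bounds. First, $\|p_s(v,\cdot)-p_s(w,\cdot)\|_1\le C(1+s)^{-1/2}$ for $v\sim w$. Second, the Nash bound: an irreducible symmetric chain on $k$ states, whose nonzero rates are at least one, has transition probabilities at most $1/k+Cs^{-1/2}$.

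Run pure stirring at rate one per edge for time $t=\sqrt M$. Follow labels started at distinct vertices $z_0=0,z_1,\dots,z_k$ in a fixed ball, and call their final positions $B_0,\dots,B_k$. We compare them with independent walks by the classical Duhamel argument (cf. [L, Chapter VIII]).

The two generators differ only when two labels occupy adjacent vertices $v,w$. On a test function $G$, the difference in those two variables is
$$G(v,w)+G(w,v)-G(v,v)-G(w,w).$$
If $G$ is a bounded function evolved for time $t-s$ by independent walks, this is $O((1+t-s)^{-1})$. The difference of two label positions is an irreducible symmetric chain on $V\setminus\{0\}$. So two labels are adjacent at time $s\le t$ with probability $O((1+s)^{-1/2})$. The total variation error is thus at most
$$C\int_0^t(1+s)^{-1/2}(1+t-s)^{-1}ds\le CM^{-1/5}.$$
Moving the starting points of the independent walks to $0$ costs $O(t^{-1/2})$. Hence $(B_i)$ is within $CM^{-1/5}$ of an i.i.d. sample from $p(0,\cdot)$.

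Now let $\Pi$ be the stirring permutation at time $\tau$ and rate $\beta$. Under pure stirring, $Z_\tau=(\Pi u,\xi\circ\Pi^{-1})$. By symmetry and translation invariance, $(\Pi^{-1}(v+z_i))_i$ has the law of $(v+B_i)_i$. This gives the first estimate for pure stirring.

For the second, write $W(v,\xi)=G(\xi_{v+z_1},\dots,\xi_{v+z_k})$, which is possible since $W(v,\cdot)$ does not depend on $\xi_v$. Then
$$E\,W(\Pi u,\xi\circ\Pi^{-1})=E\sum_v\mathbf 1_{\{v+B_0=u\}}G(\xi_{v+B_1},\dots,\xi_{v+B_k}).$$
The integrand is bounded. For i.i.d. $B_i$ its expectation is $\sum_vp(u,v)R'(\bar\xi_v)$.

Finally, construct the flips and the $b$-swaps by thinning Poisson marks of bounded rate, independent of the stirring. Each estimate involves boundedly many stirring trajectories. With probability $1-O(\tau)$, no such mark touches them. ∎

From now on set
$$T=c_*\log M.$$
Finitely many factors $e^{CT}$ occur below, with $C$ independent of $c_*$. We fix $c_*>0$ so that each of them, including $e^{2\gamma T}$, is at most $M^{1/100}$.

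**Lemma 10.** For every initial state and $0\le s\le t\le T$:

(a) $\rho_-(s)-Ce^{-\gamma T}\le EX_s(v)\le\rho_+(s)+Ce^{-\gamma T}$. From the full and empty states respectively, $|EX_s(v)-\rho_\pm(s)|\le Ce^{-\gamma T}$.

(b) $P(|\bar X_s(v)-\rho_*|>Ce^{-\gamma s})\le C\exp(-cM^{1/50})$.

(c) $\hat E\big(|\hat P_\tau W(Z_s)+\gamma|-Ce^{-\gamma s}\big)_+\le CM^{-1/5}$.

(d) $\hat Ew_t\ge c$, $\hat Ew_t^2\le C$, and $\hat E(w_t/w_s-1)^2+\hat E(w_t-w_s)^2\le Ce^{-2\gamma s}$.

*Proof.* A Poincaré inequality $\operatorname{Var}_\mu f\le K\mu|\partial f|^2$ with $K\ge1$ implies
$$\mu(|f-\mu f|>x)\le Ce^{-cx/\sqrt K}\quad\text{whenever }\sup|\partial f|\le1.$$
This is the standard argument of [AS]: apply the inequality to $e^{\lambda f/2}$ and iterate. By (5), the law of $X_s$ has $K\le CM^{1/100}$. Also $|\partial\bar\xi_v|^2=\sum_wp(v,w)^2\le CM^{-1/4}$. Therefore
$$P(|\bar X_s(v)-E\bar X_s(v)|>M^{-1/10})\le C\exp(-cM^{1/50}).\tag{8}$$

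Write $L\xi_v=\beta(\Delta\xi)_v+j_v$. The $j_v$ are translates of a fixed local function and sum to $L\mathcal N$, so $E_\rho j_v=R(\rho)$. Let $\varrho_s(v)=EX_s(v)$. For $s\ge\tau$, apply Lemma 9 to $j_v$ and $\xi_v$, and use (8) at time $s-\tau$. This gives
$$\frac d{ds}\varrho_s(v)=\beta\Delta\varrho_s(v)+R(\varrho_s(v))+O(M^{-1/10}).$$
For $s\le\tau$ the error is $O(1)$. The Laplacian term is nonpositive at a maximum and nonnegative at a minimum. Gronwall's lemma, applied to $\max_v\varrho_s$ and $\min_v\varrho_s$, gives (a). Since $|\rho_\pm(s)-\rho_*|\le Ce^{-\gamma s}$, (a) and (8) give (b).

For (c), sample $U'$ from $p(U_s,\cdot)$. With probability $1-O(T/M)$, it lies in a deterministic set of at most $CM^{2d}$ vertices. If $M=N$, take all of $V$. If $M=\beta$, take the ball of radius $M^2$ around $U_0$ and apply Markov's inequality to the number of jumps. A union bound in (b) over this set, together with Lemma 9, proves (c).

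For (d), note that the variables $W(Z_{s'+\tau})-\hat P_\tau W(Z_{s'})$ are bounded, and orthogonal at time lags of at least $\tau$. Their integral over $[s,t]$ has second moment $O(\tau T)$. Shifting the integration interval by $\tau$ costs $O(\tau)$. So (c) gives
$$\hat E\big(|\log(w_t/w_s)|-Ce^{-\gamma s}\big)_+\le CTM^{-1/5}.$$
By Markov's inequality, $|\log(w_t/w_s)|\le Ce^{-\gamma s}$ outside an event of probability $CM^{-1/6}$. On that event use the deterministic bound $CT$. Applying this on $[0,s]$ and on $[s,t]$ gives (d). ∎

## 5. Proof of Theorem 1

### Upper bound and window

Proposition 8, (7) and Lemma 10(d) give, for $t\le T$,
$$|e^{\gamma t}\partial P_tf-Q_t\partial f|^2\le CM^{-1/20}P_t|\partial f|^2,\qquad |Q_t\phi|^2\le CP_t|\phi|^2.\tag{9}$$
Iterating over intervals of length $T$, we obtain for all $t\ge0$
$$|\partial P_tf|^2\le C^{1+t/T}e^{-2\gamma t}P_t|\partial f|^2.\tag{10}$$
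For $M\ge M_0$, the prefactor is at most $Ce^{-\gamma t}$. Split the integral for $\operatorname{Var}_t$ into unit intervals and use (5):
$$\operatorname{Var}_tf\le C\sum_{0\le k\le t}P_{t-k}|\partial P_kf|^2\le CP_t|\partial f|^2.$$
This is (P), so the window is bounded.

If $0\le f\le1$, then $|\partial P_1f|\le C$ by (5). Hence (1) and (10) give
$$d_N(t+1)\le\sqrt n\,C^{1+t/T}e^{-\gamma t}.$$
This proves the upper bound on $t_{\rm mix}(1/2)$.

### Lower bound

Let $\mu_s=\nu P_s$, where $\nu$ is a product measure. The Efron–Stein inequality for $\nu$, together with (P) and (10), gives
$$\operatorname{Var}_{\mu_s}f\le C\mu_s|\partial f|^2.\tag{11}$$
Letting $s\to\infty$ gives the same inequality for $\pi$.

Let $\hat\mu_s$ be the product of the uniform law on $V$ and $\mu_s$. By (3), $\hat\mu_s\hat P_l=\hat\mu_{s+l}$. Define
$$\|\phi\|_s^2=n\hat\mu_s(\phi^2),\qquad\langle\phi\rangle_s=\sqrt n\,\hat\mu_s(\phi),\qquad Y=\frac{\mathcal N-\pi(\mathcal N)}{\sqrt n}.$$
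Then $|\langle\phi\rangle_s|\le\|\phi\|_s$, and $\|\partial Y\|_s=\langle\partial Y\rangle_s=1$.

We need two estimates. First, by (11), for $0\le l\le t$,
$$-\frac d{dl}\|\hat P_l\phi\|_{t-l}^2=n\hat\mu_{t-l}\hat\Gamma(\hat P_l\phi)\ge c\sum_u\operatorname{Var}_{\mu_{t-l}}\big(\hat P_l\phi(u,\cdot)\big).\tag{12}$$
Second, write $Q_l\phi=Q_{l/2}\hat P_{l/2}\phi+\hat E[(w_l-w_{l/2})\phi(Z_l)]$. For $l\le T$, Lemma 10(d) gives
$$\|Q_l\phi\|_s\le C\|\hat P_{l/2}\phi\|_{s+l/2}+Ce^{-\gamma l/2}\|\phi\|_{s+l}.\tag{13}$$

Now let $\nu$ be i.i.d. Bernoulli$(\theta)$. Suppose $\phi$ has mean zero and is invariant under simultaneous translations of $u$ and $\xi$. Then each function $\hat P_l\phi(u,\cdot)$ in (12) has mean zero, so the norm there decays exponentially in $l$.

Let $g$ be translation invariant, $l\in[T/2,T]$ and $a=\langle\partial g\rangle_{s+l}$. Apply the last observation to $\phi=\partial g-a\,\partial Y$. With (9) and (13), we get
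$$\|e^{\gamma l}\partial P_lg-a\,n^{-1/2}Q_l1\|_s\le Ce^{-cT}\|\partial g\|_{s+l}.\tag{14}$$
By Lemma 10(d), $B^{-1}\le Q_l1\le B$ for a constant $B\ge1$.

Suppose that $\|\partial g\|_{s+l}\le4B^2a$. For large $M_0$, the right side of (14) is then at most $a/(2B)$. So $\phi'=e^{\gamma l}\partial P_lg$ satisfies
$$\langle\phi'\rangle_s\ge\frac a{2B},\qquad\|\phi'\|_s\le2Ba\le4B^2\langle\phi'\rangle_s.$$
The supposition therefore propagates from $g$ to $P_lg$. Start from $g=Y$ and take $k=\lceil t/T\rceil$ equal steps. For $t\ge T/2$ this gives $\langle\partial P_tY\rangle_0\ge(2B)^{-k}e^{-\gamma t}$.

By (1), $m_t$ is the integral of $\langle\partial P_tY\rangle_0$ over $\theta\in[0,1]$. Together with (10), this yields
$$C^{-1-t/T}e^{-\gamma t}\le m_t\le C^{1+t/T}e^{-\gamma t}\qquad(t\ge T/2).\tag{15}$$
Lemma 5 now gives the lower bound on $t_{\rm mix}(1/2)$. ∎

## 6. Proof of Theorem 2

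Here $M=N$. Take $t=\frac{\log n}{2\gamma}+O(1)$. Then $t\ge2T$ and $t/T=O(1)$, so the factor $C^{1+t/T}$ in (10) is bounded. All $o(1)$ terms below are uniform over product initial laws and over test functions $g$ with $\sup|\partial g|\le1$.

For $s\ge T/2$ and $l\le T/2$, apply Lemma 10 from time $s-T/2$, together with Lemma 9. For each fixed local function $F$, this gives
$$\hat E_{\hat\mu_s}(w_l-1)^2=o(1),\quad
\hat\mu_s\big((\hat P_\tau W+\gamma)^2\big)=o(1),\quad
\mu_s(F_v)=E_{\rho_*}F+o(1).\tag{16}$$
The first relation and (9) imply
$$\|\partial(e^{\gamma l}P_lY-Y)\|_s=o(1),\qquad
e^{\gamma l}\langle\partial P_lg\rangle_s=\langle\partial g\rangle_{s+l}+o(1).\tag{17}$$

**Step 1: the mean.** Let $y_\xi=P_tY(\xi)$. Divide $t-T/2$ into boundedly many steps of length at most $T/2$, and telescope using (17) and (10). The function
$$F=P_tY-e^{-\gamma(t-T/2)}P_{T/2}Y$$
then satisfies $\|\partial F\|_0=o(e^{-\gamma t})=o(n^{-1/2})$ for every product initial law. Since $\pi(F)=0$, (1) gives $\sup|F|=o(1)$.

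Lemma 10(a) at time $T$ gives $\pi(\mathcal N)/n=\rho_*+O(e^{-\gamma T})$. Using it again at time $T/2$, we obtain
$$\max_\xi|y_\xi|=\alpha\sqrt n\,e^{-\gamma t}+o(1).\tag{18}$$
Also $\sum_\xi\pi(\xi)y_\xi^2=o(1)$, by (10) and (11) for $\pi$.

**Step 2: dependence on the initial state.** Let $\mu_t^\theta=\nu^\theta P_t$, with $\nu^\theta$ as in (1), and let $y(\theta)=\mu_t^\theta(Y)$. By (1) and (10), $|y'|\le C$. We claim that
$$\frac d{d\theta}\mu^\theta_t(g)=y'(\theta)\langle\partial g\rangle_t+o(1),\tag{19}$$
where the bracket refers to $\mu_t^\theta$.

Fix $\theta$. Put $\tilde g=g-\langle\partial g\rangle_tY$ and $\phi=\partial\tilde g$, so that $\langle\phi\rangle_t=0$ and $\|\phi\|_t\le1$. By (12), for some $l\le T/4$,
$$\|\hat P_l\phi-a\|_{t-l}\le CT^{-1/2},\qquad\text{where }a(u)=\mu_{t-l}\big(\hat P_l\phi(u,\cdot)\big).$$
The field $a$ does not depend on $\xi$, sums to zero, and has $|a|\le1$. Let $a_s=e^{s\beta\Delta}a$. Since $\beta\ge N^2$, we have $|a_s|\le e^{-cs}$. Moreover,
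$$|(\hat L-\beta\Delta)a_s|^2\le C\sum_{u\sim v}(a_s(u)-a_s(v))^2,$$
and the right side has time integral at most $C/\beta$. Duhamel's formula gives $|\hat P_sa-a_s|\le C\sqrt{s/\beta}$.

Taking $s=T/2-l$ shows $\|\hat P_{T/2}\phi\|_{t-T/2}=o(1)$. Now (13), (9) and (10) give $\|\partial P_t\tilde g\|_0=o(e^{-\gamma t})$. By (1), this is (19).

**Step 3: integration by parts.** We claim that
$$\operatorname{Cov}_{\mu_t}(g,Y)=\sigma^2\langle\partial g\rangle_t+o(1).\tag{20}$$
Fix a constant $l$ and put $J=LY+\gamma Y$. Apply Dynkin's formula to $e^{\gamma s}Y(X_s)$ on $[t-l,t]$, and take the covariance with $g(X_t)$. The variances of $g$ and $Y$ are bounded by (11), so
$$\begin{aligned}\operatorname{Cov}_{\mu_t}(g,Y)={}&\int_0^le^{-\gamma s}\mu_{t-s}\Gamma(P_sg,Y)\,ds\\&+\operatorname{Cov}\Big(g(X_t),\int_0^le^{-\gamma s}J(X_{t-s})\,ds\Big)+O(e^{-\gamma l}).\end{aligned}$$

We first show that the middle term is $o(1)$. We have $\partial J=n^{-1/2}(W+\gamma)$. By (5), the variables $J(X_s)-P_\tau J(X_{s-\tau})$ have bounded variance. They are orthogonal at lags of at least $\tau$, so their weighted integral has variance $O(l\tau)$. Also, by (11), (9) and (16),
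$$\operatorname{Var}_{\mu_s}(P_\tau J)\le C\|\partial P_\tau J\|_s^2=o(1)\qquad(s\ge T/2).$$
So the integral of $J$ has variance $o(1)$, as required.

In the first term, $\Gamma(P_sg,Y)=n^{-1/2}\sum_uc_u\partial_uP_sg$. Replace $c_u$ by its average $\tilde c_u$ over $u+B$, where $B$ is a fixed box. After summation by parts, the error is at most
$$C_B\int_0^l\Big(\mu_{t-s}\sum_{u\sim v}(\partial_uP_sg-\partial_vP_sg)^2\Big)^{1/2}ds.$$
This is $o(1)$ by Lemmas 6 and 7, exactly as in Proposition 8.

Since $E_{\rho_*}c_u=2\gamma\sigma^2$, (16) gives $\mu_{t-s}((\tilde c_u-2\gamma\sigma^2)^2)\le C/|B|+o(1)$. Let $N\to\infty$ and then $|B|\to\infty$. By (17), the first term equals
$$2\gamma\sigma^2\langle\partial g\rangle_t\int_0^le^{-2\gamma s}ds+o(1).$$
Letting $l\to\infty$ proves (20).

**Step 4: the profile.** Apply (20) to $g=F(Y-y)$, where $y=\mu_t(Y)$ and $F,F',F''$ are bounded. We obtain Stein's identity
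$$\mu_t[(Y-y)F(Y-y)]=\sigma^2\mu_t[F'(Y-y)]+o(1).$$
Second moments are bounded, so $Y-y$ converges in law to $N(0,\sigma^2)$, uniformly in the product initial law. Averaging over $\xi\sim\pi$ and using Step 1 shows that $Y$ has the same limit under $\pi$.

Two Gaussians of variance $\sigma^2$ whose means differ by $x$ are at total variation distance $\operatorname{erf}(|x|/(\sqrt8\sigma))$. This distance is attained on a half-line. Since $Y$ is a function of $\eta$, (18) gives the lower bound in Theorem 2.

For the upper bound, let $\varphi_\theta$ be the density of $N(y(\theta),\sigma^2)$. Let $\chi$ be smooth and compactly supported, with $0\le\chi\le1$. Suppose $0\le g\le1$ and $|\partial g|=O(1)$, and define
$$g_\theta=g\cdot(\chi\varphi_1/\varphi_\theta)(Y).$$
These functions have bounded gradients, and $\frac d{d\theta}g_\theta=-\sigma^{-2}y'(\theta)(Y-y(\theta))g_\theta$. By (19) and (20), the derivative of the measure cancels this term:
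$$\frac d{d\theta}\big[\mu_t^\theta(g_\theta)\big]=o(1).$$
Integrating in $\theta$ and using the Gaussian limit under $\mu_t^0$, we get
$$\mu_t^1[g\chi(Y)]=\mu^0_t(g_0)+o(1)\le\mu_t^0(g)+\int(\varphi_1-\varphi_0)_++o(1).$$
By tightness we may let $\chi$ increase to $1$. Thus, uniformly in $\xi,\xi'$,
$$P_tg(\xi)-P_tg(\xi')\le\operatorname{erf}\big(|y_\xi-y_{\xi'}|/(\sqrt8\sigma)\big)+o(1).$$
By (5), this applies to $g=P_\delta\mathbf 1_E$ for any event $E$ and fixed $\delta>0$. Average over $\xi'\sim\pi$ and use Step 1:
$$d_N(t+\delta)\le\operatorname{erf}\big(\alpha\sqrt n\,e^{-\gamma t}/(\sqrt8\sigma)\big)+o(1).$$
Take $t=\frac{\log n}{2\gamma}+s-\delta$ and let $\delta\to0$. ∎

## 7. Bounded stirring

We now assume the hypotheses of Theorem 3. Constants may also depend on $\beta_1,K,a$. The functions $f,F,g$ in this section depend only on $\eta$.

### Influence sets

Construct the original chain from Poisson marks of bounded rate, with one family for each possible birth, death and jump. Each mark carries a uniform variable, which is compared with the current rate. By (A), every update is monotone.

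Let $\Phi_t$ be the resulting random map. For $A\subset\Lambda$, let $I_t(A)$ be the set of sites on which $\eta\mapsto\Phi_t(\eta)|_A$ depends. Monotonicity gives $P(I_t(x)\neq\emptyset)\le\kappa m_t$.

Let $\operatorname{rad}_t(x)$ be the greatest distance reached from $x$ by a backward chain of overlapping marks. The expected number of chains with $k$ marks is at most $(Ct)^k/k!$. Hence
$$P(\operatorname{rad}_t(x)>\ell)\le Ce^{Ct-\ell}.\tag{21}$$
It follows that
$$P(y\in I_t(x))\le C\min\{e^{-at},e^{Ct-|x-y|}\}.\tag{22}$$
The sum of (22) over $x$, or over $y$, is at most $Ce^{-at/2}$. We also have
$$e^{-Cs}m_t\le m_{t+s}\le Ce^{-as/2}m_t.\tag{23}$$
For the upper bound, a disagreement at $x$ at time $t+s$ requires one at time $t$ in an independent copy of $I_s(x)$. For the lower bound, the monotone coupling and $W=\partial L\mathcal N$ give
$$(\min W)\,m_t\le m_t'\le(\max W)\,m_t.\tag{24}$$
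In particular $T_{\rm eq}\asymp\log N$.

### The window and the lower bound

Let $h_u=\partial_ug$. Let $\Gamma_ug$ be the part of $\Gamma g$ coming from moves within distance $r$ of $u$. By (2),
$$\Gamma_ug\le C\sum_{\operatorname{dist}(u,v)\le r+1}(h_v^2+\Gamma h_v).\tag{25}$$
We claim that
$$(\partial_uLg-Lh_u)^2\le C(\Gamma h_u+\Gamma_ug).$$
A nearby flip at $v$, or a swap along $\{u,v\}$, contributes $O(|h_u|+|h_v|+|\partial_vh_u|)$ to this commutator. An edge $e=\{v,w\}$ not containing $u$ contributes $(\partial_ub_e)\nabla_eg(\xi^u)$. This vanishes unless $\xi_v\ne\xi_w$ and $u$ is in the column of an endpoint, say $v$. There are two cases.

- If $\xi_u\ne\xi_v$, then $(\xi^u)^e$ and $\xi^w$ have the same column sums. The contribution is $O(|h_u|+|h_w|)$.
- If $\xi_u=\xi_v$, flipping $u$ removes a particle from the departure column or adds one to the arrival column. By (A), $b_e(\xi^u)\le b_e(\xi)$. The contribution has modulus at most $b_e(\xi)(|\nabla_eg|+|\nabla_eh_u|)$.

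This proves the claim. For $g=P_sF$ and any $\delta>0$, Young's inequality then gives
$$\Big(\frac d{ds}-L\Big)h_u^2\le-\tfrac12\Gamma h_u+\delta\,\Gamma_ug+C_\delta h_u^2.\tag{26}$$
Sum over $u$ and use (25) with small $\delta$. As in Lemma 6, this proves (5) in the present setting.

Now suppose $F$ depends only on the columns in a nonempty set $I$. Sum (26) with weights $\omega_u=e^{\operatorname{dist}(u,I)}$ outside those columns and $\omega_u=0$ inside them. The terms $\omega_u\Gamma_ug$ with $\operatorname{dist}(u,I)\le r+1$ sum to at most $C\Gamma g$. For the other terms use (25) with small $\delta$. We get
$$\Big(\frac d{ds}-L\Big)\sum_u\omega_uh_u^2\le C\sum_u\omega_uh_u^2+C\Gamma g.$$
The weighted sum vanishes at $s=0$. Integrating, and using (5) for the vertices in the columns of $I$, gives
$$\sum_ue^{\operatorname{dist}(u,I)}(\partial_uP_1F)^2\le C\operatorname{Var}_1F.\tag{27}$$

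The next step is in the spirit of the revealment inequality of [SS]. Take the random function $F=f\circ\Phi_t$ and $I=I_t(\Lambda)$. Realizations with $I=\emptyset$ have zero gradient. By (22), $Ee^{-\operatorname{dist}(u,I)}\le Ce^{-at/2}$. Also $P_{t+1}f=EP_1F$ and $E\operatorname{Var}_1F\le\operatorname{Var}_{t+1}f$. Cauchy–Schwarz and (27) therefore give
$$|\partial P_{t+1}f|^2\le Ce^{-at/2}\operatorname{Var}_{t+1}f.$$
Together with (5), this gives, for $t\ge1$,
$$\operatorname{Var}_{t+1}f=P_1\operatorname{Var}_tf+\operatorname{Var}_1P_tf\le(1+Ce^{-at/2})P_1\operatorname{Var}_tf.$$
The product of these factors converges, and (5) covers $t\le2$. So (P) holds. Lemma 5 and (23) give the bounded window and $t_{\rm mix}(1/2)\ge T_{\rm eq}-C$.

### The upper bound

Let $H_t(A)$ be the maximum, over two initial states, of the squared Hellinger distance $\sum(\sqrt\mu-\sqrt{\mu'})^2$ between the laws of $\eta_t|_A$. We claim that, for some constant $j$,
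$$H_t(A)\le C|A|^jm_t^2.\tag{28}$$
Fix $l$ with $E|I_l(x)|\le1/4$. By (23), we may fix $j\ge2$ such that $2^{-j}m_t^2\le m_{t+l}^2$ for all $t$. For $|A|$ above a constant $k_0$,
$$E|I_l(A)|^j\le(|A|/2)^j.\tag{29}$$

To see this, use $|I_l(A)|\le\sum_{x\in A}|I_l(x)|$ and truncate each summand to the event $\{\operatorname{rad}_l(x)\le\ell\}$. For a large constant $\ell$, (21) bounds the $L^j$ norm of each remainder by $1/8$. The truncated variables are bounded and finitely dependent. So their centered sum has $L^j$ norm at most $|A|/8$ when $|A|$ is large. This proves (29).

If $|A|\le k_0$ and $t\ge1$, every pattern on $A$ has probability at least $c$, because births and deaths in the last unit of time can force it. The two laws are at total variation distance at most $\kappa|A|m_t$. Hence $H_t(A)\le Cm_t^2$.

For any $A$, convexity and data processing give $H_{t+l}(A)\le EH_t(I_l(A))$. The bound (28) is trivial for $t\le l+1$. Induction in steps of length $l$, using (29) for large sets, proves it for all $t$.

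We finish with the sparse-support argument of [LS1]. Put $\ell=\lceil\log^2N\rceil$, $k=\lceil\log N\rceil$ and $s=C_1\log\log N$. Split $I=I_s(\Lambda)$ into clusters $A_i$ by linking sites at distance at most $3\ell$.

Call $x$ *active* if $I_s(x)\ne\emptyset$ and $\operatorname{rad}_s(x)\le\ell$. Activity is independent at sites that are mutually more than $3\ell$ apart. By (21), all radii are at most $\ell$ with probability $1-o(1)$. On that event, a cluster with more than $C\ell^dk$ sites yields $k$ active sites that are mutually more than $3\ell$ apart and connected by steps of length at most $11\ell$. This has probability at most
$$N^d(C\ell^dm_s)^k=o(1)$$
for large $C_1$. So, with high probability, all clusters have size at most $(\log N)^C$.

For $t=O(\log N)$, (21) shows that the law of $\eta_t|_I$ is within $o(1)$ of the product of its cluster marginals. Indeed, with probability $1-o(1)$ the clusters depend on disjoint sets of marks. Condition on the marks in $[t,t+s]$, and use (28) and the subadditivity of squared Hellinger distance for products. This gives
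$$d_N(t+s)\le o(1)+(\log N)^C\sqrt n\,m_t.$$
By (23), the right side tends to zero at $t=T_{\rm eq}+C_2\log\log N$ for large $C_2$. This proves Theorem 3. ∎

### Proof of Corollary 4

Condition (D) says that $\max W<0$. Since $R'=E_\rho W$ and $R(0)>0>R(1)$, it implies (H). Inequality (24) needs only (A) and holds for every $\beta$. So $m_t$ is decreasing and $m_t\le e^{t\max W}$.

The window is bounded by Theorem 3 when $\beta\le M_0$, and by Theorem 1 otherwise. For the location, it suffices to consider subsequences along which $\beta_N$ is bounded or tends to infinity. In the first case Theorem 3 applies. In the second, Theorem 1 and (15) show that $t_{\rm mix}(\varepsilon)$ and $T_{\rm eq}$ are both asymptotic to $\log n/(2\gamma)$. ∎

Finally, in the setting of [R], we have $\partial_uq_u\le-\upsilon_-$. At most $\kappa(2m+1)-1$ other vertices $v$ have $\partial_uq_v\neq0$, and each satisfies $\partial_uq_v\le\upsilon_+$. Hence
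$$W\le-\upsilon_-+(\kappa(2m+1)-1)\upsilon_+,$$
so each of (L1) and (L2) implies (D).
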